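\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{FRems}{Final Remarks}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbf{B_1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\squ}{\mathbin{\square}}
\newcommand{\conv}{\star}
\newcommand{\wstar}{weak$^\ast$}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}


\begin{document}
\title{The dual Ghahramani--Lau problem for discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
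We determine the countable groups $G$ whose reduced Fourier--Stieltjes algebra
$B_r(G)$ is strongly Arens irregular: they are the amenable groups with no
non-trivial minimally almost periodic subgroup. Thus the dual form of the
Ghahramani--Lau conjecture holds for countable solvable groups and for countable
residually finite amenable groups, but fails for the finitary alternating group
and for all infinite finitely generated simple amenable groups. We also show that
the full algebra $B(G)$ is not strongly Arens irregular if $G$ has an infinite
subgroup with property~(T).
\end{abstract}
\maketitle

\section{Introduction}

A Banach algebra is strongly Arens irregular if the topological centres of its
bidual contain nothing but the algebra itself \cite{DL}. Lau and Losert
\cite{LL1} proved this for the group algebra $L^1(G)$ of any locally compact
group, and Ghahramani and Lau \cite{GL} conjectured it for the measure algebra
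$M(G)$. Neufang \cite{Ne} settled large classes of non-compact groups. The
conjecture was proved in full by Losert, Neufang, Pachl and Stepr\={a}ns
\cite{LNPS}, whose main achievement was the compact case.

On the dual side, compact groups are replaced by discrete ones. The Fourier
algebra $A(G)$ takes the place of the group algebra, and the reduced
Fourier--Stieltjes algebra $B_r(G)$ that of the measure algebra. For amenable
$G$, the latter is the full Fourier--Stieltjes algebra $B(G)$. Lau and Losert
\cite[Thm.\,6.5]{LL2} showed that $A(G)$ is strongly Arens irregular for every
discrete amenable group. Losert \cite[Thm.\,3, Rem.\,3]{Lo} showed that neither
$A(G)$ nor $B_r(G)$ has this property if $G$ contains a non-abelian free group.
These results suggest that the theorem of \cite{LNPS} should dualize for amenable
groups. However, its proof moves singular measures by point masses, whose duals are
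the characters of $G$, and there may be no non-trivial ones. The factorization
method of Filali and Galindo \cite{FG} does not reach $B(G)$ for discrete amenable
$G$ either, as they point out. We know of no earlier result for these algebras
beyond what follows from the abelian case.

In this paper we solve the dual problem for all countable groups. Amenability
turns out to be necessary but not sufficient. There is exactly one further
obstruction, namely the minimally almost periodic groups of von Neumann and
Wigner \cite{NW}.

\section{Main Result and some basics}\label{sec:basics}

Groups are discrete, representations are unitary and scalars are complex. We use
the notation of \cite{LNPS}. Thus $\ball(M)$ is the unit ball of $M$, the
annihilator of a subspace $M_1$ is $M_1^\circ\subseteq M^*$, and
$M_1^{**}=M_1^{\circ\circ}\subseteq M^{**}$. For a Banach algebra $M$ and
$u,v\in M$, $h\in M^*$, $\fm,\fn\in M^{**}$, put
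\[
\langle h\cdot u,v\rangle=\langle h,uv\rangle,\qquad
\langle \fn\odot h,u\rangle=\langle \fn,h\cdot u\rangle,\qquad
\langle \fm\squ\fn,h\rangle=\langle \fm,\fn\odot h\rangle .
\]
The \emph{topological centre} $Z_t(M^{**})$ is the set of those $\fm$ for which
$\fn\mapsto\fm\squ\fn$ is \wstar\ continuous. It contains $M$. Our algebras are
commutative, so strong Arens irregularity means $Z_t(M^{**})=M$.

The algebra $B(G)=C^*(G)^*$ consists of the coefficient functions of the
representations of $G$, with pointwise multiplication. It contains the closed
ideals $B_r(G)=C_r^*(G)^*$ and $A(G)$, the closure of the space $\C[G]$ of finitely
supported functions \cite{Ey}. A group is \emph{minimally almost periodic} if all
its finite-dimensional representations are trivial.

\begin{mthm}
Let $G$ be a countable group. Then $Z_t\bigl(B_r(G)^{**}\bigr)=B_r(G)$ if and only
if $G$ is amenable and has no non-trivial minimally almost periodic subgroup.
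These conditions are necessary also when $G$ is uncountable.
\end{mthm}

\begin{mcor}
$B(G)$ is strongly Arens irregular if $G$ is countable and is either virtually
solvable, or amenable and residually finite. It is not strongly Arens irregular if
$G$ is the group of finitary even permutations of $\mathbb N$, or an infinite
finitely generated simple amenable group.
\end{mcor}

\begin{proof}
All these groups are amenable, so $B_r(G)=B(G)$. A minimally almost periodic
subgroup is perfect and lies in every subgroup of finite index, which gives the
first assertion. The groups in the second assertion are minimally almost periodic.
Indeed, the least degree of a non-trivial representation of $\mathrm{Alt}(n)$ tends
to infinity, and finitely generated linear groups are residually finite.
\end{proof}

Infinite finitely generated simple amenable groups exist by \cite{JM}. For the
full algebra of a group that need not be amenable, we prove the following.

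\begin{theorem}\label{th:full}
If a group $G$ has an infinite subgroup that is minimally almost periodic or has
property~{\rm(T)}, then $B(G)$ is not strongly Arens irregular.
\end{theorem}

So amenability cannot be omitted in the Corollary: the residually finite group
$SL_3(\mathbb Z)$ is a counterexample.

We recall some standard facts; see \cite{Ey} and \cite[Ch.\,III]{Ta}. The dual of
$B(G)$ is the von Neumann algebra $W^*(G)=C^*(G)^{**}$. The positive elements of
$B(G)$ are the positive definite functions, and $u\le v$ refers to this order.
The \emph{states}, i.e.\ the positive $u$ with $u(e)=1$, form a compact space
$S(G)$ under pointwise convergence, which is metrizable if $G$ is countable. The
norm of $B(G)$ is lower semicontinuous for pointwise convergence. For positive
$u,v$ we write $u\perp v$ if their support projections in $W^*(G)$ are orthogonal.
This is equivalent to $\norm{u-v}=\norm u+\norm v$.

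A \emph{band} is a closed subspace $E$ of $B(G)$ that is invariant under left and
right translations. It has the form $z_EB(G)$ for a central projection
$z_E\in W^*(G)$, and consists of the coefficients of the representations $\pi$
with $\pi(z_E)=1$. We put $E^\perp=(1-z_E)B(G)$. Then $B(G)$ is the $\ell^1$-sum of
$E$ and $E^\perp$, and $E^\circ=(1-z_E)W^*(G)$. A \emph{band ideal} is a band that
is also an ideal. An example is $A(G)$, and the elements of $A(G)^\perp$ are called
\emph{singular}. We have $\ell^2(G)\subseteq A(G)$, with $\norm f\le\norm f_2$.

If $H$ is a subgroup, extension by zero identifies $B(H)$ with $1_HB(G)$ and
$B_r(H)$ with $1_HB_r(G)$. The adjoint of the restriction map embeds $W^*(H)$ in
$W^*(G)$.

\begin{lemma}\label{lem:sub}
{\rm(1)} If $B(G)$ is strongly Arens irregular, then so is $B(H)$ for every
subgroup $H$. The same holds for $B_r$.

{\rm(2)} Every non-trivial minimally almost periodic group $H$ has a countably
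infinite minimally almost periodic subgroup.
\end{lemma}

\begin{proof}
(1) The idempotent $1_H$ splits the algebra into a direct product of two closed
ideals. The bidual and its topological centre split accordingly.

(2) Let $g\in H$ and $d,n\ge1$. By compactness of $U(d)^H$ there is a finite set
$F\subseteq H$ containing $g$ with the following property: if $\sigma:F\to U(d)$
satisfies $\sigma(xy)=\sigma(x)\sigma(y)$ whenever $x,y,xy\in F$, then
$\norm{\sigma(g)-1}<1/n$. There is a countable subgroup $H_0\ne\{e\}$ containing
such a set for all $g\in H_0$ and all $d,n$. It is minimally almost periodic, and
therefore infinite.
\end{proof}

Our substitute for the thin measures of \cite{LNPS} uses multiplication by states
close to $1$ in place of translation.

\begin{definition}
A band $Y$ is \emph{thin} if, for every state $\varphi\in Y$ and every
neighbourhood $U$ of $1$ in $S(G)$, there is a set $C\subseteq U$ of cardinality
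$2^{\aleph_0}$ such that the states $\varphi\omega$, $\omega\in C$, lie in $Y$ and
are pairwise orthogonal.
\end{definition}

Section~\ref{sec:fact} adapts the factorization technique of \cite{Ne,LNPS} to thin
bands. In Section~\ref{sec:sep} thin bands are produced by a category argument in
the state space. It plays two dense sets of states against each other: one,
supplied by amenability, destroys singularity, and the other, supplied by
finite-dimensional representations, preserves it. An induction along a transfinite
normal series then proves sufficiency (Section~\ref{sec:suff}).

For necessity we construct, in Section~\ref{sec:flat}, random states that are
almost singular and yet have evenly spread values. In a minimally almost periodic
group, an infinite product of such states gives a singular state that is
multiplied into $A(G)$ by every coefficient of a representation without invariant
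vectors. Limits of these states yield new elements of the topological centre
(Section~\ref{sec:nec}). Property~(T) is treated in Section~\ref{sec:T}.

\section{Factorization for thin bands}\label{sec:fact}

We need the following result, which is \cite[Lemma 3]{LNPS}.

\begin{lemma}\label{lem:LNPS}
Suppose that $M_1$ is a closed subspace of a Banach algebra $M$ and that
$\ball(M_1^\circ)\subseteq\ball(M^{**})\odot h$ for some $h\in M^*$. Then
$Z_t(M^{**})\subseteq M+M_1^{**}$.
\end{lemma}

\begin{theorem}\label{th:fact}
Let $G$ be countable and let $P\subseteq B(G)$ be a band ideal such that $P^\perp$
is thin. Then $Z_t\bigl(B(G)^{**}\bigr)\subseteq B(G)+P^{**}$.
\end{theorem}

\begin{proof}
Put $Y=P^\perp$. We may assume $Y\ne\{0\}$. Enumerate the pairs $(u,n)$ with
$0\ne u\in Y$ and $n\ge1$ as $(u_\alpha,n_\alpha)$, $\alpha<2^{\aleph_0}$. By the
Jordan decomposition there is a state $\varphi_\alpha\in Y$ such that $u_\alpha$ is
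a linear combination of positive elements majorized by $\varphi_\alpha$. By lower
semicontinuity,
\[
U_\alpha=\{\omega\in S(G):\norm{u_\alpha\omega}>(1-1/n_\alpha)\norm{u_\alpha}\}
\]
is a neighbourhood of $1$.

We choose $\omega_\alpha\in U_\alpha$ recursively, so that the states
$\psi_\alpha=\varphi_\alpha\omega_\alpha$ lie in $Y$ and are pairwise orthogonal.
At stage $\alpha$, take the set $C\subseteq U_\alpha$ that thinness provides for
$\varphi_\alpha$. The supports of the states $\varphi_\alpha\omega$, $\omega\in C$,
are pairwise orthogonal, so each $\psi_\beta$ with $\beta<\alpha$ vanishes on all
but countably many of them. Since $\abs\alpha\cdot\aleph_0<2^{\aleph_0}$, a suitable
$\omega_\alpha\in C$ exists.

Let $q_\alpha\le1-z_P$ be the support of $\psi_\alpha$. The element
$u_\alpha\omega_\alpha$ is a linear combination of positive elements majorized by
$\psi_\alpha$. Hence it attains its norm at a contraction
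$h_\alpha\in q_\alpha W^*(G)q_\alpha$, and vanishes on $h_\beta$ for
$\beta\neq\alpha$. The sum $h=\sum_\alpha h_\alpha$ belongs to $\ball(P^\circ)$,
and $\langle h,u_\alpha\omega_\alpha\rangle=\norm{u_\alpha\omega_\alpha}$.

The set $K=\ball(B(G)^{**})\odot h$ is absolutely convex and \wstar\ compact. It is
contained in $P^\circ$ because $P$ is an ideal. For $u\in Y$ we have
\[
\sup_{k\in K}\abs{\langle k,u\rangle}\ge
\sup_{\omega\in S(G)}\abs{\langle h,u\omega\rangle}\ge\norm u .
\]
As $P^\circ=Y^*$, the bipolar theorem gives $K\supseteq\ball(P^\circ)$. Now apply
Lemma~\ref{lem:LNPS}.
\end{proof}

\section{Separation of singular states}\label{sec:sep}

In this section $G$ is countable and amenable. For a normal subgroup $N$, let
$I_N=I_N(G)$ be the closure of the set of functions in $B(G)$ that are supported
by finitely many cosets of $N$. This is a band ideal, with $I_G=B(G)$ and
$I_{\{e\}}=A(G)$. We regard $S(G/N)$ as a closed subset of $S(G)$, and write
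$S_f(G/N)$ for the set of states of the form
\begin{equation}\label{eq:fin}
g\mapsto\sum_{s,t\in G}\overline{c(s)}\,c(t)\,1_N(s^{-1}gt),\qquad c\in\C[G].
\end{equation}
These are the vector states of the regular representation of $G/N$ given by
finitely supported vectors, and they lie in $I_N$. Since $G/N$ is amenable,
$S_f(G/N)$ is dense in $S(G/N)$.

\begin{lemma}\label{lem:IN}
Let $(w_j)$ be a sequence in $S_f(G/N)$ that converges pointwise to $1$.

{\rm(1)} $\norm{uw_j-u}\to0$ for every $u\in I_N$.

{\rm(2)} A state $u$ lies in $I_N^\perp$ if and only if $u\perp uw_j$ for all $j$.
In particular, $S(G)\cap I_N^\perp$ is a $G_\delta$-set in $S(G)$.
\end{lemma}

\begin{proof}
If $u$ is supported by $xN$, then $uw_j=w_j(x)u$. This gives (1). The condition in
(2) is necessary because $uw_j\in I_N$. Conversely, assume that it holds and let
$u_0$ be the component of $u$ in $I_N$. From $0\le u_0\le u$ and
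$0\le u_0w_j\le uw_j$ we get $u_0\perp u_0w_j$. Thus
$2\norm{u_0}=\norm{u_0-u_0w_j}\to0$. Finally, $\norm{u-uw_j}=2$ is a
$G_\delta$-condition by lower semicontinuity.
\end{proof}

Let $B_{ap}(G)$ be the closed span of the coefficients of the finite-dimensional
representations of $G$.

\begin{lemma}\label{lem:ap}
If $E\subseteq B(G)$ is a band ideal, then $E^\perp B_{ap}(G)\subseteq E^\perp$.
\end{lemma}

\begin{proof}
Let $\pi(z_E)=0$ and let $\sigma$ be finite-dimensional. Suppose that
$\pi\otimes\sigma$ has a non-zero subrepresentation $\rho$ with $\rho(z_E)=1$. Then
there is a non-zero intertwiner from $\rho\otimes\bar\sigma$ to $\pi$. This is
impossible, since the coefficients of $\rho\otimes\bar\sigma$ lie in the ideal $E$.
\end{proof}

For a group $H$, let $H^\flat$ be the intersection of the kernels of its
finite-dimensional representations. This is a characteristic subgroup, and
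$H\subseteq K$ implies $H^\flat\subseteq K^\flat$.

\begin{theorem}\label{th:sep}
Let $H_1\supseteq H_2\supseteq\cdots$ be normal subgroups of $G$, not necessarily
distinct. Put
\[
N=\bigcap_kH_k^\flat,\qquad P_k=\{u\in B(G):uI_{H_k}\subseteq I_N\},\qquad
P=\overline{\textstyle\bigcup_kP_k}.
\]
Then $P$ is a band ideal and $P^\perp$ is thin.
\end{theorem}

\begin{proof}
The subgroup $N$ is normal in $G$. The $P_k$ form an increasing sequence of band
ideals containing $I_N$, so $P$ is a band ideal.

\emph{Step 1: the states in $P^\perp$.} Let $z_k\in W^*(H_k)$ be the central
projection of the band $I_N(H_k)=I_N\cap B(H_k)$. This band is invariant under
conjugation by $G$. Hence $z_k$ commutes with $G$ and is central in $W^*(G)$. The
sets $xW^*(H_k)$, $x\in G$, span a \wstar\ dense subspace of $W^*(G)$. So
$u\in z_kB(G)$ if and only if $u(x\,\cdot)|_{H_k}\in I_N(H_k)$ for every $x$. This
says that $u1_{xH_k}\in I_N$ for every $x$, i.e.\ that $u\in P_k$. Therefore
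$P_k=z_kB(G)$ and $z_P=\sup_kz_k$. For a state $u$ it follows that
\begin{equation}\label{eq:crit}
u\in P^\perp\iff u|_{H_k}\in I_N(H_k)^\perp\ \text{ for all large }k,
\end{equation}
and that ``all large $k$'' may be replaced by ``all $k$''. By
Lemma~\ref{lem:IN}, applied to the groups $H_k$, the set $S(G)\cap P^\perp$ is a
$G_\delta$-set.

\emph{Step 2: a dense set of states that preserve $P^\perp$.} Put
\[
\mathcal D=\{\omega\in S(G/N):\omega|_{H_k}\in B_{ap}(H_k)\text{ for all large }k\}.
\]
By \eqref{eq:crit} and Lemma~\ref{lem:ap}, we have $\varphi\omega\in P^\perp$ for
all states $\varphi\in P^\perp$ and all $\omega\in\mathcal D$. We claim that
$\mathcal D$ is dense in $S(G/N)$.

Let $F\subseteq G\setminus N$ be finite, and choose $k$ with
$F\cap H_k^\flat=\emptyset$. There is a finite-dimensional representation $\sigma$
of $H_k$ that contains the trivial one and satisfies $\sigma(g)\ne1$ for all
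$g\in F\cap H_k$. Its normalized character equals $1$ on $N$ and has modulus less
than $1$ on $F\cap H_k$. Let $\chi$ be a high power of this character, extended by
zero to $G$. Then $\chi\in S(G/N)$, and $\chi$ is as small as we please on $F$. So
$1_N$ is a pointwise limit of such states $\chi$.

Now replace $1_N$ by $\chi$ in \eqref{eq:fin}. The resulting function is positive
definite and constant on the cosets of $N$. For $g\in H_k$, the term
$\chi(s^{-1}gt)=\chi\bigl((s^{-1}gs)(s^{-1}t)\bigr)$ vanishes unless
$s^{-1}t\in H_k$, and in that case it is a coefficient of a finite-dimensional
representation of $H_k$. After normalization we therefore obtain elements of
$\mathcal D$ converging to the state \eqref{eq:fin}. This proves the claim.

\emph{Step 3: category.} Fix a state $\varphi\in P^\perp$ and write $S=S(G/N)$. By
Steps 1 and 2, $X=\{\omega\in S:\varphi\omega\in P^\perp\}$ is a dense
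$G_\delta$-set in $S$. The set
\[
R=\{(\omega,\omega')\in S\times S:\norm{\varphi\omega-\varphi\omega'}=2\}
\]
is a $G_\delta$-set as well. It contains $\mathcal D\times S_f(G/N)$, because for
such pairs $\varphi\omega\in P^\perp$ and $\varphi\omega'\in I_N\subseteq P$. Hence
$R$ is dense. Since $R$ misses the diagonal, $S$ has no isolated points.

By Mycielski's theorem (\cite{My}, \cite[19.1]{Ke}), for any comeagre relation on
a non-empty perfect Polish space there is a Cantor set whose distinct points are
all related. Given an open neighbourhood $U$ of $1$, apply this to $U\cap S$ and
the relation $R\cap(X\times X)$. The resulting Cantor set $C$ is as required.
\end{proof}

\section{Proof of the Main Theorem --- sufficiency}\label{sec:suff}

Again $G$ is countable and amenable, so that $B_r(G)=B(G)$. Write
$Z=Z_t(B(G)^{**})$.

\begin{lemma}\label{lem:bai}
Let $H$ be a normal subgroup, let $\fm\in Z\cap I_H^{**}$, and let
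$w_j\in S_f(G/H)$ converge pointwise to $1$. Then $\fm\squ w_j\to\fm$ in the \wstar\
topology.
\end{lemma}

\begin{proof}
Suppose that a subnet of $(w_j)$ converges to $\fn\in B(G)^{**}$. Along this subnet
$\fm\squ w_j\to\fm\squ\fn$, as $\fm\in Z$. By Lemma~\ref{lem:IN}(1), $\fn\odot h$
and $h$ agree on $I_H$ for every $h\in W^*(G)$. Hence $\fm\squ\fn=\fm$. The lemma
follows by compactness.
\end{proof}

Define normal subgroups by $N_0=G$, $N_{\alpha+1}=N_\alpha^\flat$, and
$N_\alpha=\bigcap_{\beta<\alpha}N_\beta$ for limit ordinals $\alpha$. The series
becomes constant at a countable ordinal. Its last term $R$ satisfies $R^\flat=R$
and is the largest minimally almost periodic subgroup of $G$.

\begin{theorem}\label{th:suff}
We have $Z\subseteq B(G)+I_R^{**}$. If $R=\{e\}$, then $Z=B(G)$.
\end{theorem}

\begin{proof}
Every functional on $W^*(G)$ is the sum of a normal and a singular one
\cite[III.2.14]{Ta}, and the normal ones form $B(G)\subseteq Z$. So let $\fm\in Z$
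be a singular functional on $W^*(G)$. If $\fm\in B(G)+P^{**}$ for a band $P$, then
$h\mapsto\langle\fm,(1-z_P)h\rangle$ is both normal and singular. It is therefore
zero, so that $\fm\in P^{**}$.

We show by induction that $\fm\in I_{N_\alpha}^{**}$ for all countable $\alpha$.
This is trivial for $\alpha=0$. For $\alpha>0$, choose
$\beta_1\le\beta_2\le\dots<\alpha$ with $\sup_k(\beta_k+1)=\alpha$, and put
$H_k=N_{\beta_k}$. In the notation of Theorem~\ref{th:sep} we then have
$N=N_\alpha$. Theorems \ref{th:fact} and \ref{th:sep} and the preceding paragraph
give $\fm\in P^{**}$.

Let $h\in I_N^\circ$. By the inductive hypothesis and Lemma~\ref{lem:bai}, there are
states $v_k\in I_{H_k}$ with
\[
\abs{\langle\fm\squ v_k,h\rangle-\langle\fm,h\rangle}<1/k .
\]
Let $\fn$ be a \wstar\ cluster point of $(v_k)$. As $\fm\in Z$, we get
$\langle\fm,h\rangle=\langle\fm\squ\fn,h\rangle=\langle\fm,\fn\odot h\rangle$. If
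$u\in P_j$, then $uv_k\in I_N$ for all $k\ge j$, and so
$\langle\fn\odot h,u\rangle=0$. Thus $\fn\odot h\in P^\circ$, and
$\langle\fm,h\rangle=0$. This completes the induction and proves the first
assertion.

If $R=\{e\}$, then $\fm\in Z\cap A(G)^{**}$, and we conclude by the known argument
for $A(G)$ (compare \cite[Thm.\,6.5]{LL2}). Take finitely supported states
$w_j\to1$. The space $A(G)w_j$ is finite-dimensional, so it contains
$\fm\squ w_j$. By Lemma~\ref{lem:bai}, $\fm$ is the \wstar\ limit of a sequence in
$B(G)$. Preduals of von Neumann algebras are weakly sequentially complete
\cite[III.5.2]{Ta}, so $\fm\in B(G)$.
\end{proof}

\section{Flat states}\label{sec:flat}

In this section $G$ is countably infinite. We identify the elements of the group
von Neumann algebra $\VN(G)$ with functions in $\ell^2(G)$. The product is
convolution $\conv$, the involution is $f^*(x)=\overline{f(x^{-1})}$, the unit is
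$\delta_e$ and the trace is $\tau(f)=f(e)$. Juxtaposition still denotes the
pointwise product. We write $\norm\cdot_\op$ for the operator norm and
$\norm f_p=\tau\bigl((f^*\conv f)^{p/2}\bigr)^{1/p}$. Then $\norm f_2$ is the
$\ell^2$-norm, $\norm f_1$ is the norm of $f$ in $A(G)=L^1(\VN(G),\tau)$, and the
positive operators are the positive definite functions in $\VN(G)$.

For a positive operator $a$ put $\kappa(a)=\tau(a^{1/2})$. This functional is
subadditive, and $\kappa(y\conv y^*)=\norm y_1$. Let $Q(a)$ be the spectral
projection of $a$ for the interval $(1,\infty)$. Functional calculus gives
\begin{equation}\label{eq:kappa}
\tau(Q(a))\le\kappa(a),\qquad\norm{a-a\conv Q(a)}_1\le\kappa(a),
\end{equation}
and, since $\abs{s-1}\ge(\sqrt s-1)^2$ for $s\geq 0$,
\begin{equation}\label{eq:far}
\norm{a-\delta_e}\ge2-2\kappa(a)\qquad\text{if $a$ is a state.}
\end{equation}

\begin{lemma}\label{lem:wc}
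Let $(u_k)$ be a bounded sequence in $A(G)$, and let $Q_k\in\VN(G)$ be projections
with $\tau(Q_k)\to0$ and $\liminf_k\norm{u_k\conv Q_k}_1>0$. Then $(u_k)$ has a
\wstar\ cluster point in $A(G)^{**}\setminus A(G)$.
\end{lemma}

\begin{proof}
Choose contractions $x_k$ with
$\tau(u_k\conv Q_k\conv x_k)=\norm{u_k\conv Q_k}_1$. The bounded sequence
$(Q_k\conv x_k)$ tends to $0$ in the strong$^*$ topology. By Akemann's theorem
\cite[III.5.4--5.5]{Ta}, it tends to $0$ uniformly on weakly compact subsets of the
predual. Hence $\{u_k\}$ is not relatively weakly compact.
\end{proof}

\begin{lemma}\label{lem:II}
If $G$ is non-amenable or minimally almost periodic, then $\VN(G)$ is of type
$\mathrm{II}_1$.
\end{lemma}

\begin{proof}
Otherwise some summand $z\conv\VN(G)$ is isomorphic to $M_d(C(X))$. The
evaluations at the points of $X$ separate its elements and define
finite-dimensional representations of $C_r^*(G)$. A non-amenable group has no such
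representations. For a minimally almost periodic group they are trivial on $G$, so
$\delta_g\conv z=z$ for all $g$. Then $z$ is a non-zero constant function in
$\ell^2(G)$, which is absurd.
\end{proof}

Fix a symmetric probability measure $\mu$ on $G$ with full support and
$\mu(e)\ge1/2$. For any representation $\sigma$, the operator $T=\sigma(\mu)$ is a
positive contraction, and for unit vectors $\zeta$,
\[
\sum_g\mu(g)\norm{(1-\sigma(g))T^n\zeta}^2
=2\langle(1-T)T^{2n}\zeta,\zeta\rangle\le1/n .
\]
Choose finitely supported symmetric probability measures $p_n$ such that
$\norm{p_n-\mu^{\conv n}}_{\ell^1}\to0$. Then
\begin{equation}\label{eq:inv}
\sup_\sigma\norm{(1-\sigma(g))\sigma(p_n)}\to0\qquad(g\in G).
\end{equation}
Moreover, $\sigma(p_n)$ converges strongly to the projection onto the invariant
vectors. Applying this to the regular representation, we see that $\max p_n\to0$.
For a bounded function $f$ on $G$ put
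\[
\nu_n(f)=\sup_{x\in G}\Bigl(\sum_yp_n(y)\abs{f(xy)}^4\Bigr)^{1/4}.
\]

\begin{proposition}\label{prop:flat}
Suppose that $\VN(G)$ is of type $\mathrm{II}_1$, and let $\eta>0$. There are a
constant $C$ and, for all large $n$, functions $y_n,d_n,b_n\in\C[G]$ such that
\[
y_n\conv y_n^*=\delta_e+d_n+b_n,\qquad\norm{y_n}_1\le\eta,\qquad\norm{d_n}_2\le\eta,
\]
and $\norm{b_nf}_2\le C\,\nu_n(f)$ for every bounded function $f$ on $G$.
\end{proposition}

Taking $f=1$ and $f=\delta_x$, we see that $(b_n)$ is bounded in $\ell^2(G)$ and
tends to $0$ pointwise.

\begin{proof}
Put $\theta=\eta/6$. Take an integer $k\ge\theta^{-2}$ and a projection
$q\in\VN(G)$ whose centre-valued trace is the scalar $1/k$. By Kaplansky's density
theorem there is $c\in\C[G]$ such that $\norm{c-\sqrt kq}_2\le\theta$ and, with
$r=c\conv c^*$, also $\norm{r-kq}_2\le\theta$. Let $\varepsilon_x$, $x\in G$, be
independent uniform random signs, and put
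\begin{equation}\label{eq:xi}
\xi_n=\sum_x\varepsilon_x\sqrt{p_n(x)}\,\delta_x,\qquad y_n=\xi_n\conv c .
\end{equation}
Then $y_n\conv y_n^*=\delta_e+d_n+b_n$, where
\begin{gather*}
d_n=\sum_xp_n(x)\,\delta_x\conv r\conv\delta_{x^{-1}}-\delta_e,\qquad
b_n=\sum_sr(s)\,b_{n,s},\\
b_{n,s}=\sum_{x\ne y}\varepsilon_x\varepsilon_y\sqrt{p_n(x)p_n(y)}\,
\delta_{xsy^{-1}} .
\end{gather*}

The $p_n$-averages of the conjugates of $kq$ converge in $\ell^2(G)$ to the
projection of $kq$ onto the conjugation invariant vectors. This projection is the
centre-valued trace of $kq$, namely $\delta_e$. Hence $\norm{d_n}_2\le2\theta$ for
large $n$.

For $f\in\ell^2(G)$ we have $\E\norm{\xi_n\conv f}_2^2=\norm f_2^2$. Since
$\norm{\xi_n\conv q}_1\le\norm{\xi_n\conv q}_2\norm q_2$ and $\norm q_2^2=1/k$, we get
\begin{equation}\label{eq:E1}
\E\norm{y_n}_1\le k^{-1/2}+\theta\le\eta/3 .
\end{equation}

Let $m_{n,s}=p_n\conv\delta_s\conv p_n$. As $p_n$ is symmetric, $m_{n,s}(g)$ is the
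sum of $p_n(x)p_n(y)$ over all pairs with $xsy^{-1}=g$. The value $b_{n,s}(g)$ is a
Walsh polynomial of degree two, in which each unordered pair $\{x,y\}$ occurs at
most twice. So $\E\,b_{n,s}(g)^2\le2m_{n,s}(g)$. Bonami's inequality \cite{Bo}
states that $\E X^4\le81(\E X^2)^2$ for real Walsh polynomials $X$ of degree two.
Therefore
\begin{equation}\label{eq:E2}
\Gamma_{n,s}=\sum_{g\in\supp m_{n,s}}\frac{b_{n,s}(g)^4}{m_{n,s}(g)}
\qquad\text{satisfies}\qquad\E\,\Gamma_{n,s}\le324 .
\end{equation}
By \eqref{eq:E1}, \eqref{eq:E2} and Markov's inequality, for each $n$ we can fix
the signs so that $\norm{y_n}_1\le\eta$ and
$\sum_{s\in\supp r}\Gamma_{n,s}\le972\,\abs{\supp r}$. The Cauchy--Schwarz
inequality now gives, for every bounded $f$,
\[
\norm{b_{n,s}f}_2^4\le\Gamma_{n,s}\sum_gm_{n,s}(g)\abs{f(g)}^4
\le\Gamma_{n,s}\,\nu_n(f)^4 .
\]
So we may take $C=\norm r_{\ell^1}(972\,\abs{\supp r})^{1/4}$.
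\end{proof}

\section{Proof of the Main Theorem --- necessity}\label{sec:nec}

A non-amenable group has a countable non-amenable subgroup. In view of
Lemma~\ref{lem:sub}, necessity therefore follows from Theorems \ref{th:nonam} and
\ref{th:map} below. The latter also gives the first half of Theorem~\ref{th:full}.

\begin{theorem}\label{th:nonam}
If $G$ is countable and non-amenable, then $B_r(G)$ is not strongly Arens irregular.
\end{theorem}

\begin{proof}
If $v\in\ball(B_r(G))$, then $\abs v^2\in\ball(B_r(G))$, and so
$\nu_n(v)^4\le\norm{p_n}_\op$. This tends to $0$, since $\norm\mu_\op<1$ by Kesten's
criterion \cite[G.4]{BHV}. Apply Proposition~\ref{prop:flat} with $\eta=1/k$ and
$n$ large. We obtain positive operators $a_k\in\C[G]$ with $\kappa(a_k)\le1/k$ such
that $u_k=a_k-\delta_e$ satisfies
\[
\norm{u_kv}\le\norm{u_kv}_2\le2/k\qquad\bigl(v\in\ball(B_r(G))\bigr).
\]
Taking $v=\delta_e$ gives $\tau(a_k)\to1$. Thus $(u_k)$ is bounded, and
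$\tau(u_k\conv Q(a_k))\to1$ by \eqref{eq:kappa}. Lemma~\ref{lem:wc} yields a cluster
point $\fm\in B_r(G)^{**}\setminus B_r(G)$. Since $\norm{h\cdot u_k}\to0$ for all
$h\in B_r(G)^*$, we have $\fm\squ\fn=0$ for all $\fn\in B_r(G)^{**}$. So $\fm$ lies
in the topological centre.
\end{proof}

For the rest of this section, $G$ is countably infinite and minimally almost
periodic. Put $\Delta_gv(x)=v(x)-v(xg)$. The next lemma is an analogue of the
mixing inequality for finite quasirandom groups \cite{Go}; ultraproducts were used
in that context in \cite{BT}. The point is the uniformity in $v$.

\begin{lemma}\label{lem:mix}
For every $g\in G$ we have $\sup\{\nu_n(\Delta_gv):v\in\ball(B(G))\}\to0$.
\end{lemma}

\begin{proof}
The operator $\Delta_g$ commutes with left translations, and $\abs{\Delta_gv}\le2$.
So it suffices to show that $\sum_yp_n(y)\abs{\Delta_gv_n(y)}^2\to0$ for every
sequence $v_n=\langle\sigma_n(\cdot)\zeta_n,\zeta_n'\rangle$ with vectors of norm at
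most one. Let $E_n$ be the operator
$\zeta\mapsto\langle\zeta,\zeta_n'\rangle\zeta_n'$ and put
\[
T_n=\sum_yp_n(y)\,\sigma_n(y)^*E_n\sigma_n(y).
\]
The sum in question equals $\langle T_n\zeta,\zeta\rangle$ with
$\zeta=(1-\sigma_n(g))\zeta_n$, so it is at most $2\norm{T_n(1-\sigma_n(g))}$.

Apply \eqref{eq:inv} to the conjugation representation on the Hilbert--Schmidt
operators. It shows that $\norm{\sigma_n(x)T_n-T_n\sigma_n(x)}\to0$ for each
$x\in G$. Let $\sigma$ and $T$ be the ultraproducts of $(\sigma_n)$ and $(T_n)$
along a free ultrafilter $\mathcal U$. Then $T$ commutes with $\sigma$. Each $T_n$
is positive with trace at most one, and hence lies within $1/j$ of an operator of
rank at most $j$, for every $j$. The same is then true of $T$, so $T$ is compact.
Its eigenspaces for non-zero eigenvalues are finite-dimensional and invariant, so
$G$ acts trivially on them. Thus $T(1-\sigma(g))=0$, i.e.\
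$\lim_{\mathcal U}\norm{T_n(1-\sigma_n(g))}=0$. As $\mathcal U$ was arbitrary, the
lemma follows.
\end{proof}

For a function $f$ on $G$ define
\[
\norm f_{[g]}=\sup\{\norm{f\,\Delta_gv}_2:v\in\ball(B(G))\}\in[0,\infty].
\]
Then $\norm f_{[g]}\le2\norm f_2$, and a change of variables gives
\begin{equation}\label{eq:transl}
\norm{\delta_x\conv f\conv\delta_y}_{[g]}=\norm f_{[ygy^{-1}]}.
\end{equation}
The state in the next proposition is a non-commutative Riesz product. Such products
were used by Fig\`a-Talamanca \cite{FT} to construct singular states that vanish at
infinity.

\begin{proposition}\label{prop:riesz}
Let $t\in\ell^2(G)$ be strictly positive and let $\varepsilon>0$. There is a singular
state $u$ such that
\[
\sum_x\abs{u(x)-\delta_e(x)}\,t(x)\le\varepsilon
\qquad\text{and}\qquad\norm u_{[g]}<\infty\ \text{ for all }g\in G .
\]
\end{proposition}

\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$ and put
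\[
\rho_j(f)=\sum_x\abs{f(x)}\,t(x)+\sum_{i\le j}\norm f_{[g_i]}\qquad(j\ge0).
\]
There are constants $C_j$ with $\rho_j(f)\le C_j\norm f_2$. Call a state
\emph{elementary} if it has the form $y\conv y^*$ with $y\in\C[G]$.

We claim that for every elementary state $w=y\conv y^*$, every $j$ and every
$\theta>0$, there is an elementary state $w'$ with $\rho_j(w'-w)<\theta$ and
$\kappa(w')<\theta$. Apply Proposition~\ref{prop:flat} with a small $\eta$, and
consider
\[
a=(y\conv y_n)\conv(y\conv y_n)^*
=w+y\conv d_n\conv y^*+y\conv b_n\conv y^* .
\]
We have $\kappa(a)\le\norm y_\op\,\eta$ and
$\rho_j(y\conv d_n\conv y^*)\le C_j\norm y_\op^2\,\eta$. The last term is a fixed
finite linear combination of two-sided translates of $b_n$. These translates are
bounded in $\ell^2(G)$ and tend to $0$ pointwise, so their $\rho_0$-norms tend
to~$0$. Their seminorms $\norm\cdot_{[g]}$ tend to $0$ by \eqref{eq:transl},
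Proposition~\ref{prop:flat} and Lemma~\ref{lem:mix}. Hence $\kappa(a)$ and
$\rho_j(a-w)$ are arbitrarily small if $\eta$ is small and $n$ is large. Since
$\abs{a(e)-1}\le\rho_j(a-w)/t(e)$, the state $w'=a/a(e)$ proves the claim.

Start with $u_0=\delta_e$ and $\theta_1=\varepsilon/2$. Given $u_{j-1}$ and
$\theta_j$, choose an elementary state $u_j$ with $\rho_j(u_j-u_{j-1})<\theta_j$ and
$\kappa(u_j)<1/j$. By \eqref{eq:far}, $\norm{u_j-\delta_e}>2-2/j$. By lower
semicontinuity, we can choose $0<\theta_{j+1}\le\theta_j/2$ such that
$\norm{w-\delta_e}>2-2/j$ for every state $w$ with $\rho_0(w-u_j)\le2\theta_{j+1}$.

The sequence $(u_j)$ converges pointwise to a state $u$, and Fatou's lemma gives
$\rho_j(u-u_j)\le2\theta_{j+1}$ for all $j\ge0$. This yields both estimates of the
proposition, and also $\norm{u-\delta_e}=2$. Since $\tau$ is faithful on $\VN(G)$,
the support of $\delta_e$ in $W^*(G)$ is $z_{A(G)}$. So $u$ is singular.
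\end{proof}

\begin{theorem}\label{th:map}
If $G$ is countably infinite and minimally almost periodic, then $B(G)$ is not
strongly Arens irregular.
\end{theorem}

\begin{proof}
Direct the pairs $\alpha=(t,\varepsilon)$ by letting $t$ increase pointwise and
$\varepsilon$ decrease. Let $u_\alpha$ be the state given by
Proposition~\ref{prop:riesz}, put $f_\alpha=u_\alpha-\delta_e$, and let $\fm$ be a
\wstar\ cluster point of the bounded net $(f_\alpha)$. As $f_\alpha\to0$ pointwise,
$\fm$ vanishes on $C^*(G)$. On the other hand, $\langle\fm,z_{A(G)}\rangle=-1$. Hence
$\fm\notin B(G)$.

Let $B_c=(\C1)^\perp$ be the band of coefficients of representations without
non-zero invariant vectors. For such a representation $\sigma$, the ranges of the
operators $1-\sigma(g)$ span a dense subspace. So the functions $\Delta_gv$, for
$g\in G$ and $v\in B(G)$, span a dense subspace $V$ of $B_c$.

Fix $h\in W^*(G)$. Since $\ell^2(G)$ embeds continuously in $B(G)$, there is
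$\hat h\in\ell^2(G)$ with $\langle h,f\rangle=\sum_x\hat h(x)f(x)$ for all
$f\in\ell^2(G)$. Let $\alpha=(t,\varepsilon)$ with $t\ge\abs{\hat h}$. For $v\in V$
we have $f_\alpha v\in\ell^2(G)$, and therefore
\[
\abs{\langle h\cdot f_\alpha,v\rangle}
\le\sum_xt(x)\abs{f_\alpha(x)}\abs{v(x)}\le\varepsilon\norm v .
\]
By density this holds for all $v\in B_c$. Thus
$\abs{\langle\fn\odot h,f_\alpha\rangle}\le\varepsilon\norm\fn$ for
$\fn\in B_c^{**}$, and in the limit $\fm\squ\fn=0$.

Put $z_0=z_{\C1}$. For any $\fn\in B(G)^{**}$ we have
$\fn-\langle\fn,z_0\rangle1\in B_c^{**}$, and so
\[
\fm\squ\fn=\langle\fn,z_0\rangle\,\fm .
\]
This is \wstar\ continuous in $\fn$, so $\fm\in Z_t(B(G)^{**})$.
\end{proof}

Together with Theorem~\ref{th:suff}, this completes the proof of the Main Theorem.

\section{Groups with property (T)}\label{sec:T}

It remains to prove the second half of Theorem~\ref{th:full}. By
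Lemma~\ref{lem:sub} we may assume that $G$ itself is infinite and has
property~(T). Then $G$ is countable and non-amenable \cite{BHV}. Let $B_{<d}$ be the
span of the coefficients of the irreducible representations of dimension less
than~$d$. This band is finite-dimensional, since $G$ has only finitely many
irreducible representations of each finite dimension \cite{Wa}. Put
$B_{\ge d}=B_{<d}^\perp$ and note that $A(G)\subseteq B_{\ge d}$.

By \eqref{eq:inv} and property (T), there are numbers $\gamma_n\to0$ such that, for
every representation $\sigma$, the operator $\sigma(p_n)$ lies within $\gamma_n$ of
the projection onto the invariant vectors. Let
$v=\langle\sigma(\cdot)\zeta,\zeta'\rangle$, where $\zeta,\zeta'$ are unit vectors
and $\sigma$ has no non-zero subrepresentation of dimension less than $d$. In the
Hilbert--Schmidt space, project the rank one operator
$\langle\,\cdot\,,\zeta\rangle\zeta$ onto the conjugation invariant vectors. The
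result is a positive operator of trace at most one. Its non-zero eigenvalues have
multiplicity at least $d$, so its norm is at most $1/d$. Consequently
\begin{equation}\label{eq:T}
\sum_yp_n(y)\abs{v(y)}^2\le\frac1d+\gamma_n
\quad\text{and}\quad\nu_n(v)^4\le\frac1d+\gamma_n
\qquad\bigl(v\in\ball(B_{\ge d})\bigr).
\end{equation}

\begin{lemma}\label{lem:window}
Given $D\ge1$ and $0<\theta<1$, there are $D'>D$ and a state $a\in\C[G]$ with
$\kappa(a)\le\theta$ such that
\begin{enumerate}
\item $\norm{av-v(e)a}\le\theta\norm v$ for $v\in B_{<D}$,
\item $\norm{av-v(e)\delta_e}\le\theta\norm v$ for $v\in B_{\ge D'}$.
\end{enumerate}
In particular, $\abs{a(x)-\delta_e(x)}\le\theta$ for all $x\in G$.
\end{lemma}

\begin{proof}
Each $v\in B_{<D}$ extends to an element of $A(K)$, where $K$ is the Bohr
compactification of $G$. The function $v-v(e)$ is a norm limit in $A(K)$ of
functions vanishing near $e$ \cite[(4.11)]{Ey}. Hence $\norm{\chi v-v(e)\chi}$ is
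small for every state $\chi\in A(K)$ with sufficiently small support, an idea going
back to \cite{Re}. Such a state is a norm limit of states of finite-dimensional
representations. As $B_{<D}$ is finite-dimensional, we obtain a state
$\chi=\langle\sigma(\cdot)\zeta,\zeta\rangle$ of $G$, with $L=\dim\sigma<\infty$, such
that
\[
\norm{\chi v-v(e)\chi}\le\theta\norm v\qquad(v\in B_{<D}).
\]
Apply Proposition~\ref{prop:flat} with $\eta=\theta/(8L)$. By \eqref{eq:T}, we can
choose $D'$ and $n$ so that $a_0=y_n\conv y_n^*$ satisfies
$\norm{(a_0-\delta_e)v}\le2\eta\norm v$ for $v\in B_{\ge D'}$. In particular,
$\abs{a_0(e)-1}\le2\eta$. Then $a=\chi a_0/a_0(e)$ satisfies (1) and (2).

Let $\zeta_1,\dots,\zeta_L$ be an orthonormal basis and put
$\chi_i=\langle\sigma(\cdot)\zeta_i,\zeta\rangle$. Then
$\chi a_0=\sum_i(\chi_iy_n)\conv(\chi_iy_n)^*$, and $\norm{\chi_iy_n}_1\le\eta$. So
$\kappa(\chi a_0)\le L\eta$ and $\kappa(a)\le\theta$. The last assertion is (2) for
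$v=\delta_x$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:full}]
Fix $k$ and let $\xi=\xi_k$ be as in \eqref{eq:xi}. Only pairings of the signs
contribute to $\E\norm\xi_4^4$, so this expectation is at most $3$. Fix signs with
$\norm\xi_4^4\le3$. Since $\norm\xi_2=1$, H\"older's inequality gives
$\norm\xi_1\ge3^{-1/2}>1/2$.

Let $\theta>0$ be small, depending on $k$ and $\xi$. Use Lemma~\ref{lem:window}
repeatedly to get $1=D_1<\dots<D_{k+1}$ and states $a_1,\dots,a_k$, where $a_j$
corresponds to $(D,D')=(D_j,D_{j+1})$. Put
\[
a=\frac1k\sum_{j=1}^ka_j,\qquad u_k=\xi\conv a,\qquad Q_k=Q(a).
\]
As $\theta\to0$, each $a_j$ tends to $\delta_e$ pointwise and $\kappa(a)\to0$. By
lower semicontinuity and \eqref{eq:kappa}, we may therefore assume that
$\tau(Q_k)\le1/k$ and $\norm{u_k\conv Q_k}_1\ge1/2$. We may also assume that
$\theta\norm\xi_{\ell^1}\le1/k$, and that for all $f$ supported in $\supp\xi$,
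\begin{equation}\label{eq:conv}
\norm{f\conv a_j}_1\le\tau(f^*\conv f\conv a_j)^{1/2}\le2\norm f_2 .
\end{equation}
In particular $\norm{u_k}\le2$. By Lemma~\ref{lem:wc}, the sequence $(u_k)$ has a
cluster point $\fm\in B(G)^{**}\setminus B(G)$.

Let $v\in\ball(B_{\ge d})$. For each $j$ write $v=v_j'+v_j''+v_j'''$, with
\[
v_j'\in B_{<D_j},\qquad v_j''\in B_{\ge D_j}\cap B_{<D_{j+1}},\qquad
v_j'''\in B_{\ge D_{j+1}}.
\]
All three terms lie in $\ball(B_{\ge d})$, and $\sum_j\norm{v_j''}\le1$. For any
function $w$ we have
\[
(\xi\conv a_j)\,w=\sum_x\xi(x)\,\delta_x\conv\bigl(a_j\,w(x\,\cdot)\bigr).
\]
By Lemma~\ref{lem:window}, $(\xi\conv a_j)v_j'$ is thus within $1/k$ of
$(\xi v_j')\conv a_j$, and $(\xi\conv a_j)v_j'''$ is within $1/k$ of $\xi v_j'''$.
Since $\abs\xi^2=p_k$, the estimates \eqref{eq:T} and \eqref{eq:conv} give
\[
\norm{(\xi\conv a_j)v}\le3(1/d+\gamma_k)^{1/2}+2\norm{v_j''}+2/k .
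\]
Averaging over $j$, we obtain $\norm{u_kv}\le3(1/d+\gamma_k)^{1/2}+4/k$. It follows
that
\[
\norm{\fm\squ\fn}\le3d^{-1/2}\norm\fn\qquad(\fn\in B_{\ge d}^{**}).
\]
The contractive projection of $B(G)^{**}$ onto $B_{<d}$ along $B_{\ge d}^{**}$ is
\wstar\ continuous and has finite rank. So $\fn\mapsto\fm\squ\fn$ is a norm limit of
\wstar\ continuous operators, and is itself \wstar\ continuous. Hence
$\fm\in Z_t(B(G)^{**})$.
\end{proof}

\begin{FRems}
(a) By \cite[Thm.\,15]{LNPS}, every singular measure on a non-discrete locally
compact group has continuum many pairwise singular translates. The dual statement
fails badly. The singular state $u$ of Proposition~\ref{prop:riesz} satisfies
$uV\subseteq\ell^2(G)$, and hence $uB_c\subseteq A(G)$. So $uB(G)\subseteq\C u+A(G)$.

(b) $B_r(G)$ is the measure algebra of the compact quantum group $\widehat G$, which
is co-amenable exactly when $G$ is amenable. Thus the theorem of \cite{LNPS} does
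not extend to co-amenable compact quantum groups, not even to the co-commutative
ones. The group algebra $L^1(\widehat G)=A(G)$ of these examples is nevertheless
strongly Arens irregular, by \cite{LL2}.

(c) The proof of sufficiency uses the metrizability of $S(G)$, and we have not
extended it to uncountable groups. We also leave open whether the full algebra
$B(G)$ can be strongly Arens irregular for a non-amenable group, for instance for a
free group.
\end{FRems}

\end{document}
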